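\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ranking}{\textsc{ranking}}

\title{Lossless Online Rounding up to $1-1/e$,\\ with $\log\log n$ Random Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buchbinder, Naor and Wajc (SODA'23) showed that ``sound'' two-choice fractional matchings can be rounded online without loss, in polynomial time if they are also maximal. They deduced that $(1+o(1))\log\log n$ random bits yield competitive ratios of about $0.536$ for online bipartite matching and $0.524$ for its vertex-weighted version. They asked whether their approach extends to multiple choices and the optimal ratio $1-1/e$, and for the best ratio attainable with this much randomness.

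We first round all sound two-choice algorithms losslessly in polynomial time. We then give efficient, losslessly roundable $d$-choice algorithms with ratio $1-1/e-O(1/d)$, which is the optimal order in $d$. In contrast, we prove that no closed system of constraints on the current fractional degrees can both guarantee lossless rounding and permit ratios approaching $1-1/e$.

As an application, we settle the randomness question: $(1+o(1))\log\log n$ bits suffice for ratio $1-1/e-o(1)$, in polynomial time and with vertex weights. More precisely, the number of random or advice bits needed for ratio $1-1/e-\eps$ is $\log\log n+\Theta(\log(1/\eps))$, while $\log\log n-1$ bits yield only $1/2+o(1)$.
\end{abstract}

\section{Introduction}

In online bipartite matching, $n$ offline nodes are known in advance. Online nodes arrive with their edges, and each must be matched on arrival or left unmatched for good. Karp, Vazirani and Vazirani \cite{KVV} showed that the best competitive ratio is $1/2$ for deterministic algorithms and $1-1/e$ for randomized ones. Their algorithm, \ranking, extends to weighted offline nodes \cite{AGKM}.

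A convenient way to design a randomized algorithm is to compute a fractional matching $\vec x$ and round it. Call a deterministic fractional algorithm \emph{losslessly roundable} if some randomized online algorithm matches each edge $(i,t)$ with probability exactly $x_{i,t}$, on every input. Not all fractional algorithms have this property \cite{DJK}. Buchbinder, Naor and Wajc \cite{BNW} found a useful family that does. Let $x_i^{(t)}:=\sum_{t'<t}x_{i,t'}$ and $P_t:=\{i\mid x_{i,t}>0\}$. An algorithm is \emph{$d$-choice} if always $|P_t|\le d$. A two-choice algorithm is \emph{sound} if always
\begin{equation}\label{eq:sound}
\sum_{i\in P_t}x_{i,t}\le 1-\prod_{i\in P_t}x_i^{(t)},
\end{equation}
and \emph{maximal} if equality always holds. The main theorem of \cite{BNW} states that sound algorithms are losslessly roundable, and in polynomial time if they are maximal. Its first application is that $(1+o(1))\log\log n$ random bits suffice to beat $1/2$.

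\subsection{Two Open Questions}

Two-choice algorithms are at most $5/9$-competitive \cite{HT}, and the ratios obtained in \cite{BNW} are about $0.536$ without weights and $0.524$ with weights. That paper leaves the following questions open.
\begin{quote}
\emph{Are there constraints on multiple-choice algorithms that permit both lossless rounding and the optimal ratio? How well can one do with $(1\pm o(1))\log\log n$ random bits?}
\end{quote}

\subsection{Our Contributions}

\paragraph{Lossless online rounding.}
We begin by removing the maximality hypothesis. As in \cite{BNW}, arithmetic on reals has unit cost.

\begin{thm}[Two Choices]\label{thm:two}
Every sound two-choice algorithm can be rounded losslessly online, using $O(t)$ operations at the $t$-th arrival.
\end{thm}

Our main rounding result concerns multiple choices. The marginals of \ranking\ are trivially roundable, but they use unboundedly many choices, and we know of no efficient way to compute them exactly. Both drawbacks can be removed, at essentially the smallest possible price.

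\begin{thm}[Multiple Choices]\label{thm:multi}
For every $d$, there is a losslessly roundable $d$-choice fractional algorithm for vertex-weighted matching with competitive ratio $1-1/e-O(1/d)$. For fixed $d$, the algorithm and its rounding run in polynomial time, with exponent independent of $d$.
\end{thm}

The error term has the right order, since no $d$-choice fractional algorithm, roundable or not, beats $1-(1+1/d)^{-d}=1-1/e-\Omega(1/d)$ (Lemma~\ref{lem:dchoice}).

\paragraph{Degree constraints do not suffice.}
The algorithm of Theorem~\ref{thm:multi} uses more of its history than the current fractional degrees. We show that no analogue of Condition~\eqref{eq:sound} could give this theorem. Call $q_i:=1-x_i^{(t)}$ the \emph{residual} of $i$. The \emph{step} taken at an arrival is the pair $(\vec q,\vec q\,')$ of residuals of its neighbors, listed by index, before and after the arrival.

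\begin{Def}
A system of \emph{degree constraints} $\calC$ consists of closed sets $\calC_d\subseteq[0,1]^d\times[0,1]^d$, for $d\ge1$, which contain all idle steps $(\vec q,\vec q)$. A fractional algorithm \emph{obeys} $\calC$ if its step at every arrival with $d$ neighbors lies in $\calC_d$.
\end{Def}

Two-choice soundness is such a system, as is its multiple-choice extension studied in \cite{BNW}. That paper rules out this one extension. We rule out all of them.

\begin{thm}\label{thm:barrier}
Let $\calC$ be a system of degree constraints such that every algorithm obeying $\calC$ is losslessly roundable. Then, for some $\eta>0$, no algorithm obeying $\calC$ is $(1-1/e-\eta)$-competitive, even without weights.
\end{thm}

\subsubsection{Application: From $1/2$ to $1-1/e$ at the Randomness Threshold}

The rounding in Theorem~\ref{thm:multi} needs very little randomness. All logarithms are to base $2$.

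\begin{thm}\label{thm:bits}
The following hold for online bipartite matching with $n$ offline nodes.
\begin{enumerate}
\item[(a)] For $0<\eps<1/2$, ratio $1-1/e-\eps$ is attainable, even with vertex weights, using $\log\log n+O(\log(1/\eps))$ random bits. For fixed $\eps$, it is attainable in polynomial time using $\log\log n+O_\eps(1)$ random bits.
\item[(b)] For large $n$ and $n^{-1/21}\le\eps\le1/9$, ratio $1-1/e-\eps$ requires $\log\log n+\log(1/\eps)-O(1)$ random or advice bits, even without weights.
\item[(c)] For any constant $\gamma>0$, the ratio attainable with $\log\log n-\gamma$ random or advice bits is at most $1/2+o(1)$, even without weights.
\end{enumerate}
\end{thm}

Letting $\eps$ tend to zero slowly gives a polynomial-time $(1-1/e-o(1))$-competitive algorithm that uses $(1+o(1))\log\log n$ bits. By (b), the $o(1)$ term in this ratio cannot be removed.

\subsection{Overview of our Techniques}

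\paragraph{Two choices.}
We keep the event ``$i$ is free'' equal to a box in a product probability space, so joint probabilities are products of interval lengths. When two nodes compete, each inherits some of the other's restrictions. Inheriting the most recent restrictions first preserves negative correlation.

\paragraph{Multiple choices.}
We run $K=O_d(\log n)$ copies of \ranking\ in parallel, with fixed priority orders, and output their average. Rounding amounts to picking one copy. The challenge is to find so few orders that work for all graphs. To this end, we treat the copies as voters who elect a committee of at most $d$ neighbors for each arrival, and we discard all other edges. Each discarded edge is wanted by only an $O(1/d)$ fraction of the copies, and the analysis of \ranking\ tolerates this. The remaining graph has bounded degree, so it is described by $O_d(\log n)$ bits per node. Concentration then shows that $O_d(\log n)$ orders suffice.

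\paragraph{Impossibility results.}
These share one potential argument. For Theorem~\ref{thm:barrier}, we show that constraints permitting ratios near $1-1/e$ must permit a sufficiently large step from \emph{every} interior state. Repeating such steps on the same $d$ nodes makes their residuals doubly exponentially small. However, all $d$ nodes start out free with probability $2^{-O(d)}$, and fewer than $d$ arrivals cannot match them all.

\subsection{Related Work}

\paragraph{Online Rounding.}
For arbitrary fractional matchings, Naor, Srinivasan and Wajc \cite{NSW} preserve a $0.652$ fraction of each marginal, and Harris et al.\ \cite{HLRV} improve this to $0.68$. Bhangale, Chakraborty and Harsha \cite{BCH} separate fractional from randomized algorithms when online degrees are two. See \cite{survey} for a survey.

\paragraph{Online Correlated Selection.}
Using this technique of \cite{FHTZ}, Gao et al.\ \cite{Gao} obtain vertex-weighted ratios of $0.536$ with two choices and $0.593$ with many. Recent multiway schemes \cite{HPYZ,FH} address the more general edge-weighted problem, for which \cite{FH} reports a ratio of $0.6$.

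\paragraph{Randomness and Advice Complexity.}
Ratio $1-1/e-\eps$ was known to be attainable, inefficiently, with $O(\log n)$ advice bits \cite{DKR}, by the sampling argument of \cite{BKKK}. Pena and Borodin \cite{PB} proved that beating $1/2$ takes $\log\log n-\log\log\log n$ advice bits. They also studied online algorithms that maintain several solutions in parallel, building on the derandomization method of Buchbinder and Feldman \cite{BF}. Our algorithm is of this kind.

\section{Preliminaries}

The offline nodes are $[n]$, with known weights $w_i>0$. For a set of edges $H$, let $w(H):=\sum_{(i,t)\in H}w_i$. We write $\OPT$ for the maximum weight of a matching, and $\Gamma:=1-1/e$. An algorithm with $b$ random or advice bits is a list of $2^b$ deterministic algorithms. Its value is their average in the first case, and their maximum in the second.

Given a priority order on $[n]$, \ranking\ matches each arrival to its free neighbor of highest priority, if there is one. We need two standard properties (see \cite{KVV,DJK,MT}).

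\begin{lem}\label{lem:ranking}
Fix a graph and a priority order.
\begin{enumerate}
\item[(a)] \ranking's matching is also obtained by letting the offline nodes, in decreasing priority, each take their earliest unmatched neighbor.
\item[(b)] Deleting an offline node gives no online node a better partner. It changes the matched status of at most one other offline node and at most one online node.
\end{enumerate}
\end{lem}
\begin{proof}
The node of lowest priority is chosen only when no other neighbor is free. So it does not affect the other offline nodes, and it takes the earliest neighbor they leave unmatched. Induction gives (a).

For (b), the free set in the original run always equals the free set in the new run plus at most one node. Indeed, the runs act differently only when the original run takes the extra node, and then the node taken by the new run, if any, becomes the extra node. This proves the claims on partners and offline nodes. It also shows that the sets of matched online nodes are nested and differ in size by at most one.
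\end{proof}

\paragraph{Probabilistic Tools.}
McDiarmid's inequality \cite{McD} states that if $f$ depends on $N$ independent variables, and changing one of them changes $f$ by at most $c$, then $\Pr[f<\E f-a]\le\exp(-2a^2/(Nc^2))$. We also use small-bias spaces, in the form given in \cite[Section 2]{BNW}.

\begin{lem}[\cite{NN}]\label{lem:nn}
From a seed of $\log\log N+O(\ell+\log(1/\delta))$ random bits, one can efficiently generate $N$ bits such that every event determined by $\ell$ of them has probability within $\delta$ of its probability under the uniform distribution.
\end{lem}

\section{Efficient Lossless Rounding for Two Choices}

\subsection{The Algorithm and its Invariants}

We draw an independent uniform $U_s\in[0,1)$ for each arrival $s$. For each offline node $i$ and arrival $s$, we keep a half-open interval $I_{i,s}\subseteq[0,1)$, called a \emph{window}. Windows are implicitly initialized to $[0,1)$, only shrink, and depend only on $\vec x$. Before each arrival $t$, we maintain the following invariants.
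\begin{enumerate}
\item[(I1)] Node $i$ is free if and only if $U_s\in I_{i,s}$ for all $s<t$. Moreover, $\prod_{s<t}|I_{i,s}|=q_i$.
\item[(I2)] If $i\ne j$ and $I_{i,s}\cup I_{j,s}\ne[0,1)$, then $I_{i,s'}\cap I_{j,s'}=\emptyset$ for some \emph{witness} $s'$ with $s<s'<t$.
\end{enumerate}
These imply pairwise negative correlation:
\begin{equation}\label{eq:neg}
\prod_{s<t}|I_{i,s}\cap I_{j,s}|\le q_iq_j.
\end{equation}
Indeed, if no factor vanishes, then by (I2) each factor equals $|I_{i,s}|+|I_{j,s}|-1\le|I_{i,s}|\,|I_{j,s}|$.

If $P_t$ is empty we do nothing. Otherwise, let $P_t=\{1,2\}$ and $q_i':=q_i-x_{i,t}$, adding a dummy node with $q_2=q_2'=1$ if needed. Then $q_1,q_2>0$, and soundness reads $q_1'+q_2'\ge q_1q_2$.

\begin{algorithm}[ht]
\caption{Two-Choice Rounding at Time $t$}\label{alg:two}
\begin{algorithmic}[1]
\State set $g_1\gets q_1$ and $g_2\gets q_2$
\If{$q_1'/q_1+q_2'/q_2<1$}
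\State choose new values $g_i\in[q_1q_2,q_i]$ with $q_1'/g_1+q_2'/g_2=1$ \label{line:g}
\State let $J_s:=I_{1,s}\cap I_{2,s}$ for all $s<t$
\For{$i=1,2$}
\State for $s=t-1,t-2,\dots$, shrink $I_{i,s}$ continuously to $J_s$; stop once $\prod_{s<t}|I_{i,s}|=g_i$ \label{line:shrink}
\EndFor
\EndIf
\State set $I_{1,t}\gets[0,q_1'/g_1)$ and $I_{2,t}\gets[1-q_2'/g_2,1)$
\State match $t$ to $i\in\{1,2\}$ if $i$ is free and $U_s\notin I_{i,s}$ for some $s\le t$ \label{line:match}
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:two} is well-defined. In Line~\ref{line:g}, the sum is below $1$ at $(q_1,q_2)$, and by soundness it is at least $1$ at $(q_1q_2,q_1q_2)$. So we can lower $g_1$, and then $g_2$ if necessary, until the sum equals $1$. Line~\ref{line:shrink} reaches its target by \eqref{eq:neg}. Finally, Line~\ref{line:match} selects at most one node. For if both nodes are free, then $U_s\in I_{1,s}\cap I_{2,s}$ for all $s<t$, these intersections are unchanged, and $U_t$ lies in at least one of the two new windows.

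\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Invariant (I1) is preserved by construction, since the new product of lengths is $g_i\cdot q_i'/g_i=q_i'$. For (I2), the windows of any two nodes at $s=t$ cover $[0,1)$, and old witnesses remain valid because windows only shrink. So we need only consider the changes made by Line~\ref{line:shrink}.

When that line is executed, $I_{1,t}\cap I_{2,t}=\emptyset$, so $t$ is a witness for the pair $\{1,2\}$. By symmetry, it remains to consider a pair $\{1,j\}$ with $j\ne2$. Suppose that a point $z\notin I_{j,s}$ is removed from $I_{1,s}$. Then $z$ was outside the old window $I_{2,s}$, so the pair $\{2,j\}$ had a witness $s'>s$. Later windows are processed first, so now $I_{1,s'}=J_{s'}$. This interval is contained in the old window $I_{2,s'}$, and hence is disjoint from $I_{j,s'}$. Thus $s'$ is a witness for $\{1,j\}$.

By (I1), edge $(i,t)$ is matched with probability $q_i-q_i'=x_{i,t}$. Each stopping point in the algorithm is found by solving a linear equation, so arrival $t$ takes $O(t)$ operations.
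\end{proof}

\section{An Online Roundable Multiple-Choice Algorithm}\label{sec:multi}

Throughout this section and the next, $k\ge4$ is a power of two and $\eps:=1/k$.

\subsection{Ranking with Missing Edges}

A \emph{labeling} assigns each offline node a pair $(r_i,s_i)\in\{0,\eps,\dots,1-\eps\}\times[S]$. Here $S$ is a power of two depending only on $k$, fixed in Lemma~\ref{lem:explicit}. The \emph{utility} $u_i$ is $w_i(1-e^{r_i-1})$, rounded down to an integer power of $1+\eps$. Since $(1-e^{-\eps})/(1+\eps)\ge\eps/2$, and since rounding loses at most $\eps w_i$,
\begin{equation}\label{eq:util}
\frac{w_i}{2k}\le u_i\le w_i,\qquad\text{and}\qquad |u_i-w_i(1-e^{\rho-1})|\le\eps w_i\quad\forall\rho\in[r_i,r_i+\eps).
\end{equation}
Priority increases with $(u_i,s_i,i)$, ordered lexicographically. Unadorned expectations are over a uniformly random labeling.

Run \ranking\ on a graph $H$, and let $v_t$ be the utility of the partner of $t$, or $0$ if there is none. Let $M$ be any matching between offline and online nodes, \emph{not necessarily contained in $H$}. An edge $(i,t)\in M$ is \emph{blocking} if $i$ is never matched and $u_i>v_t$. An offline node is \emph{counted} if it is matched or lies on a blocking edge. Let $Z=Z(H,M)$ be the total weight of the counted nodes. The following lemma adapts the primal-dual analysis of \cite{DJK}.

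\begin{lem}\label{lem:robust}
For all $H$ and $M$, we have $\E[Z]\ge(\Gamma-2\eps)\,w(M)$.
\end{lem}
\begin{proof}
The weight of \ranking's matching is $\sum_tv_t+\sum_{i\text{ matched}}(w_i-u_i)$, and all these terms are nonnegative. Therefore
\[
Z\ge\sum_{(i,t)\in M}\Big(v_t+(w_i-u_i)\cdot\mathbf 1[i\text{ is counted}]\Big).
\]
Fix $(i,t)\in M$ and all labels but that of $i$, and measure weights and utilities in units of $w_i$. Let $\theta$ be the value of $v_t$ when $i$ is deleted. By Lemma~\ref{lem:ranking}(b), always $v_t\ge\theta$. If $i$ is unmatched, the two runs coincide and $v_t=\theta$. So $i$ is counted whenever $u_i>\theta$.

If $\theta\ge\Gamma-\eps$, the term of $(i,t)$ is large enough. Otherwise, define $\rho^*\in[0,1]$ by $1-e^{\rho^*-1}=\theta+\eps$. Generate $r_i$ by rounding down a uniform $\rho\in[0,1)$. By \eqref{eq:util}, if $\rho<\rho^*$ then $u_i>\theta$ and $1-u_i\ge e^{\rho-1}-\eps$. So the term has expectation at least $\theta+\int_0^{\rho^*}e^{\rho-1}d\rho-\eps=\Gamma-2\eps$.
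\end{proof}

\begin{Def}
A \emph{table} $\calT$ is a list of labelings, and $\E_\calT$ denotes the average over this list. The table is \emph{faithful} if, for every graph $H$ of maximum degree at most $k^2$ and every matching $M$,
\[
\E_\calT[Z(H,M)]\ge\E[Z(H,M)]-2\eps^3\big(w(H)+w(M)\big).
\]
\end{Def}

We construct small faithful tables in Section~\ref{sec:seed}.

\subsection{Electing a Few Neighbors}

Consider $K$ voters, each ranking a nonempty set $N$ of candidates, with ties allowed. A voter \emph{prefers} $a$ to $Q\subseteq N$ if it ranks $a$ strictly above every member of $Q$. The next lemma is, up to constants, the approximate stability theorem of Jiang, Munagala and Wang \cite{JMW}, which builds on \cite{CJMW}. We follow their approach, and include a proof since we need a deterministic algorithm.

\begin{lem}\label{lem:committee}
In deterministic time polynomial in $K$, $|N|$ and $k$, one can find a set $Q$ of at most $4k$ candidates such that each candidate is preferred to $Q$ by at most $17K/k$ voters.
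\end{lem}
\begin{proof}
Fix an integer $h\ge1$ and a nonempty set $V$ of voters. Let $b(a,Q)$ be the fraction of $V$ that prefers $a$ to $Q$. If $a$ and the $h$ members of $Q$ are drawn independently from a distribution $p$, then $b(a,Q)$ has mean at most $1/(h+1)$, by symmetry. The method of conditional expectations therefore finds a set $Q$ of size at most $h$ with $\sum_ap_a\,b(a,Q)\le1/h$.

Find sets $Q_1,\dots,Q_T$ in this way, where $T:=\lceil2h\log(2|N|)\rceil$, using for $Q_j$ the distribution proportional to the weights $\prod_{l<j}(1+b(a,Q_l))$. The total weight grows by a factor of at most $1+1/h$ per round. Since $1+b\ge2^b$ on $[0,1]$, every candidate $a$ satisfies
\[
\sum_{j\le T}b(a,Q_j)\le\log|N|+T\log(1+1/h)\le2T/h.
\]
Let each voter order these sets by their best members and \emph{accept} the first $\lceil T/2\rceil$. Some $Q_j$ is accepted by at least half of $V$. A voter who accepts $Q_j$ but prefers $a$ to it prefers $a$ to at least $T/2$ of the sets. So for each $a$ there are at most $4|V|/h$ such voters.

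Apply this procedure in stages $l=0,\dots,\log k-1$, with $h=\lceil(2/3)^lk\rceil$, removing the accepting voters after each stage. Output the union of the chosen sets, which has size at most $3k+\log k\le4k$. At most $2^{-l}K$ voters enter stage $l$, and at most $K/k$ remain at the end. So each candidate is preferred to the union by at most $\sum_l4(3/4)^lK/k+K/k\le17K/k$ voters.
\end{proof}

\subsection{The Algorithm}

Algorithm~\ref{alg:multi} takes a table of $K$ labelings and maintains one integral matching, called a \emph{copy}, for each. As a voter, a copy ranks its free nodes by priority, with its matched nodes tied at the bottom.

\begin{algorithm}[ht]
\caption{The Multiple-Choice Fractional Algorithm}\label{alg:multi}
\begin{algorithmic}[1]
\For{arrival of online node $t$ with neighborhood $N(t)\ne\emptyset$}
\State elect $Q\subseteq N(t)$ by Lemma~\ref{lem:committee}, with the $K$ copies as voters
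\State let $P_t$ contain each $i\in Q$ that is the best free node of $Q$ in at least $K/k^2$ copies
\State in each copy, match $t$ to the best free node of $P_t$, if any
\State set $x_{i,t}$ to the fraction of copies that matched $t$ to $i$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lem}\label{lem:main}
Algorithm~\ref{alg:multi} is a $4k$-choice fractional algorithm, and following one uniformly random copy rounds it losslessly. If the table is faithful, the algorithm is $(\Gamma-26/k)$-competitive.
\end{lem}
\begin{proof}
The first sentence holds by construction. Let $H:=\{(i,t)\mid i\in P_t\}$. Each copy runs \ranking\ on this same graph $H$. Every edge of $H$ has $x_{i,t}\ge1/k^2$, and $\vec x$ is an average of matchings. Hence $H$ has maximum degree at most $k^2$, and $w(H)\le k^2\,\OPT$.

Let $M$ be an optimal matching of the input graph, and suppose that $(i,t)\in M$ is blocking in some copy. Then $i$ is free at time $t$ and better than every free node of $P_t$. So either this copy prefers $i$ to $Q$, or its best free node of $Q$ was left out of $P_t$. The first case covers at most $17K/k$ copies, and the second at most $4k\cdot K/k^2$. Thus each edge of $M$ is blocking in at most a $21\eps$ fraction of the copies. By faithfulness and Lemma~\ref{lem:robust},
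\[
\sum_{i,t}w_ix_{i,t}\ge\E_\calT[Z]-21\eps\,\OPT\ge\big(\Gamma-2\eps-2\eps^3(k^2+1)-21\eps\big)\OPT\ge(\Gamma-26\eps)\,\OPT.\qedhere
\]
\end{proof}

The graph $H$ depends on the table. This is harmless, as faithfulness holds for all $H$ at once.

\section{Small Random Seeds}\label{sec:seed}

To handle arbitrary weights, we split $Z$ by utility. Fix $H$ and $M$, and let $W:=w(H)+w(M)$. Below, $\lambda$ ranges over the integer powers of $1+\eps$. Let $Z_\lambda$ be the weight of the counted nodes of utility exactly $\lambda$, so that $Z=\sum_\lambda Z_\lambda$. For $y>0$, let $m_y$ be the number of edges of $H$, plus the number of edges of $M$, whose offline endpoint has weight at least $y$. Summing a geometric series for each edge gives
\begin{equation}\label{eq:scales}
\sum_\lambda\lambda\,m_{\Lambda\lambda}\le2kW/\Lambda\qquad\forall\Lambda\ge1.
\end{equation}

\begin{lem}\label{lem:lip}
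The value $Z_\lambda$ is unaffected by deleting offline nodes of utility less than $\lambda$. Deleting any one offline node from $H$ and $M$ changes $Z_\lambda$ by at most $6k\lambda$. Changing one label changes it by at most $12k\lambda$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:ranking}(a), nodes of utility at least $\lambda$ keep their partners when all other offline nodes are deleted. A node of utility $\lambda$ is counted exactly if, in this restricted run, it is matched or it has an unmatched $M$-partner. This proves the first claim. By Lemma~\ref{lem:ranking}(b), a deletion changes this condition for at most three nodes: the deleted node, one other offline node, and the $M$-partner of one online node. A node of utility $\lambda$ has weight at most $2k\lambda$, by \eqref{eq:util}, which gives the second claim. For the third, compare both labelings to the instance with the relabeled node deleted.
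\end{proof}

\subsection{Tables of Size $\mathrm{poly}(k)\cdot\log n$}

We combine sampling, as in \cite{BKKK}, with bounded differences, which Mihail and Tr\"obst \cite{MT} used to prove concentration for \ranking.

\begin{lem}\label{lem:random}
There is a faithful table whose size is a power of two and is $O(k^{10}\log(kn))$.
\end{lem}
\begin{proof}
Choose $K$ independent uniform labelings. Fix $H,M,\lambda$ with $m_\lambda=m\ge1$. Since $u_i\le w_i$, Lemma~\ref{lem:lip} shows that $Z_\lambda$ depends only on these $m$ edges and the labels of their offline endpoints. So $\E_\calT[Z_\lambda]$ is a function of at most $Km$ independent labels, with differences at most $12k\lambda/K$. By McDiarmid's inequality,
\[
\Pr\big[\E_\calT[Z_\lambda]<\E[Z_\lambda]-\eps^4\lambda m\big]\le\exp\big(-Km/(72k^{10})\big).
\]
We can specify the $m$ edges in order of arrival. For each, we give its offline endpoint, whether it comes from $H$ or $M$, and whether it starts a new online node. Unless $Z_\lambda$ is identically zero, $\lambda$ is one of the at most $km$ possible utilities of these endpoints. So there are at most $km(4n)^m\le(8kn)^m$ events to consider for each $m$. For a suitable $K=O(k^{10}\log(kn))$, their probabilities, summed over all $m\ge1$, total less than one. A table avoiding all these events is faithful, by \eqref{eq:scales} with $\Lambda=1$.
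\end{proof}

Up to isolated online nodes, faithfulness concerns finitely many pairs $(H,M)$. So such a table can be found by exhaustive search before the first arrival.

\subsection{Explicit Tables}

For an efficient construction, we use the locality of randomized greedy algorithms on bounded-degree graphs. This idea is due to Nguyen and Onak \cite{NO}, and was combined with limited independence in \cite{ARVX}. Weights can create long chains of dependence, so we first truncate them.

\begin{lem}\label{lem:explicit}
For some computable $f$, a faithful table whose size is a power of two and at most $f(k)\log n$ can be constructed in time $f(k)\cdot n^{O(1)}$.
\end{lem}
\begin{proof}
The table lists the outputs of Lemma~\ref{lem:nn} over all seeds, read as labelings, with $N:=n\log(kS)$. We will choose $S,\ell,\delta$ depending only on $k$. Fix $H$ of maximum degree at most $k^2$, and a matching $M$.

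\emph{Truncation.} Let $\Lambda:=24k^5$. Let $Z'_\lambda$ be the value of $Z_\lambda$ after deleting all nodes of weight above $\Lambda\lambda$. By Lemma~\ref{lem:lip} and \eqref{eq:scales}, every labeling satisfies
\[
\sum_\lambda|Z_\lambda-Z'_\lambda|\le\sum_\lambda6k\lambda\,m_{\Lambda\lambda}\le\eps^3W/2.
\]
Fix $\lambda$ and a node $i$, and let $A$ be the event that $i$ contributes to $Z'_\lambda$. With $\delta:=\eps^5/8$, we will show that
\begin{equation}\label{eq:local}
\Pr\nolimits_\calT[A]\ge\Pr[A]-2\delta.
\end{equation}
At most $m_\lambda$ nodes can contribute to $Z'_\lambda$, each of weight at most $2k\lambda$. So \eqref{eq:local} bounds the total loss in the truncated instances by $\sum_\lambda4k\delta\lambda m_\lambda\le\eps^3W$. Adding the truncation error under each of the two distributions gives faithfulness.

\emph{Locality.} We work in the truncated instance. Call two offline nodes \emph{adjacent} if they share a neighbor in $H$. Each node is adjacent to at most $D:=k^4$ others. Let $B$ consist of $i$ and the $H$-neighbors of its $M$-partner, if it has one, so that $|B|\le D$. A \emph{chain} is a path of adjacent nodes, all of utility at least $\lambda$, that starts in $B$ and has increasing priorities. Let $A'$ be the event that there is no chain of $R$ nodes, for $R$ to be chosen.

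The event $A$ is determined by the labels in $B$ and the partners of those nodes of $B$ that have utility at least $\lambda$. By Lemma~\ref{lem:ranking}(a), a node's partner is determined by the partners of the adjacent nodes of higher priority. This recursion only follows chains. Hence $A\cap A'$ is determined by the labels of the at most $D^{R+1}$ nodes within distance $R-1$ of $B$.

It remains to bound $\Pr[A']$ under uniform labels. Condition on all utilities. Those that are at least $\lambda$ take at most $J:=1+\lceil\log_{1+\eps}\Lambda\rceil$ values. There are at most $D^R$ paths of $R$ nodes starting in $B$. For such a path to be a chain, the values $s_j$ must be nondecreasing within each utility class. If $S\ge R$, this has probability $\binom{S+a-1}{a}S^{-a}\le2^a/a!$ for a class of $a$ nodes. By the multinomial theorem, the product over classes is at most $(2J)^R/R!$. Choose $R$ with $(2DJ)^R/R!\le\delta$, and a power of two $S\ge R$. Then $\Pr[A']\ge1-\delta$. With $\ell:=D^{R+1}\log(kS)$, we obtain
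\[
\Pr\nolimits_\calT[A]\ge\Pr\nolimits_\calT[A\cap A']\ge\Pr[A\cap A']-\delta\ge\Pr[A]-2\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:multi} and \ref{thm:bits}(a)]
For Theorem~\ref{thm:multi} we may assume $d\ge16$. Apply Lemmas~\ref{lem:main} and \ref{lem:explicit} with $k$ the largest power of two such that $4k\le d$. For Theorem~\ref{thm:bits}(a), take the least $k$ for which $26/k$ is at most the desired error. Picking a copy takes $\log K$ bits. This is $\log\log n+O(\log k)$ with Lemma~\ref{lem:random}, and $\log\log n+O_k(1)$ with Lemma~\ref{lem:explicit}.
\end{proof}

\section{Impossibility Results}

In this section all weights are $1$, and the adversary plays against deterministic algorithms, so it may adapt to their decisions. All offline nodes start out \emph{active}. In each step, the adversary \emph{presents} some active nodes as the neighborhood of an arrival, and afterwards \emph{retires} one of them. There are at most $n$ steps, and $\OPT$ is at least the number of retired nodes. For a function $\psi$ with $\psi(q)\le q$ on $[0,1]$, let
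\[
L_\psi:=\sum_{i\text{ retired}}q_i+\sum_{i\text{ active}}\psi(q_i).
\]
The value of the fractional matching is always at most $n-L_\psi$. For $\tau$ the inverse of an integer, we split $[0,1]$ into $1/\tau$ intervals of length $\tau$, called \emph{buckets}, and group the nodes by their residuals.

\subsection{Warm-up: The Number of Choices}

We include the following bound for completeness. It equals the optimal ratio for online $d$-matching \cite{KP}, and for $d=2$ it is the bound of \cite{HT}.

\begin{lem}\label{lem:dchoice}
No $d$-choice fractional algorithm has competitive ratio above $1-(1+1/d)^{-d}$.
\end{lem}
\begin{proof}
Let $\psi(q):=\frac1{d+1}\sum_{j\ge0}\big(\frac d{d+1}\big)^j(q-j/d)^+$. This function is convex and nondecreasing on $\mathbb R$. It satisfies $\psi(1)=(1+1/d)^{-d}$ and $d\,(\psi(q)-\psi(q-1/d))=q-\psi(q)$.

While some bucket has $d+1$ active nodes, present them, and retire one that received nothing. Let $u$ be their largest residual before the step. By convexity, the algorithm's assignment lowers $L_\psi$ by at most $d\,(\psi(u)-\psi(u-1/d))=u-\psi(u)$. The retirement raises it by at least $u-\psi(u)-\tau$. In the end, the value is at most $(1-\psi(1)+\tau)n$, while $\OPT\ge n-d/\tau$. Let $n\to\infty$ and then $\tau\to0$.
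\end{proof}

From now on, let $\phi(q):=q-1+e^{-q}$ and $L:=L_\phi$. Initially $L=n/e$. Since $q-\phi(q)=\phi'(q)$, a step $(\vec q,\vec q\,')$ followed by the retirement of $j$ changes $L$ by
\begin{equation}\label{eq:change}
\Delta L=\phi'(q_j')-\sum_i\big(\phi(q_i)-\phi(q_i')\big).
\end{equation}
Let $u:=\max_iq_i$ and $\delta_i:=q_i-q_i'$. On $[0,1]$ we have $1/e\le\phi''\le1$, and so $\phi(q_i)-\phi(q_i')\le\delta_i\phi'(u)-\delta_i^2/(2e)$. Consequently,
\begin{equation}\label{eq:step}
q_j'\ge u-2\tau\quad\Longrightarrow\quad\Delta L\ge-2\tau+\Big(1-\sum_i\delta_i\Big)\phi'(u)+\frac1{2e}\sum_i\delta_i^2\ge-2\tau.
\end{equation}

\subsection{Randomness and Advice}

\begin{lem}\label{lem:seeds}
Consider $K$ deterministic integral algorithms, a distribution $p$ on them, and a set $T$ of $h$ of them. On $m$ unused offline nodes, the adversary can build an instance with $\OPT\ge m-K2^h/\tau$ in which each algorithm in $T$ matches at most $m/2$ nodes, and the $p$-average of all matching sizes is at most $\big(\Gamma-(\Gamma-\frac12)\,p(T)+2\tau\big)m$.
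\end{lem}
\begin{proof}
Define residuals by the fractional algorithm that averages the algorithms outside $T$ in proportion to $p$. (If $p(T)=1$, let all residuals be $1$.) The \emph{type} of a node is its bucket, together with the set of algorithms in $T$ for which it is free. While there are $K+1$ active nodes of one type, present them, and retire one that no algorithm matched in this step. At most $K2^h/\tau$ nodes remain active.

Whenever an algorithm in $T$ matches an arrival, the retired node is free for this algorithm, and stays so forever. Hence this algorithm matches at most $m/2$ nodes. By \eqref{eq:step}, the average of the other algorithms has value at most $(\Gamma+2\tau)m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bits}(b) and (c)]
It suffices to bound the best of $K=2^b$ deterministic algorithms. For (c), apply Lemma~\ref{lem:seeds} with $m=n$, $h=K$ and $\tau=1$. Since $K\le2^{-\gamma}\log n$, we have $K2^K=o(n)$.

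For (b), we may assume that $K\le n^{1/20}$, since otherwise $K\ge(\log n)/\eps$. Let $m:=\lfloor\sqrt n\rfloor$, $h:=\min\{K,\lfloor\frac1{10}\log n\rfloor\}$ and $1/\tau:=\lceil n^{1/10}\rceil$. Apply Lemma~\ref{lem:seeds} to $m$ disjoint blocks of $m$ nodes in turn, so that $\OPT\ge(1-O(n^{-1/4}))m^2$. In each block, choose $p$ by the Hedge rule \cite{FS}. For any $m$ rounds of gains in $[0,m]$, this rule ensures that the best total gain exceeds the sum of the $p$-averages by $O(m\sqrt{m\log K})$. Let $T$ consist of the $h$ most likely algorithms under $p$, so that $p(T)\ge h/K$. The best algorithm then has ratio at most
\[
\Gamma-\Big(\Gamma-\frac12\Big)\frac hK+O(n^{-1/10})\le\Gamma-\frac h{8K},
\]
where we used $\Gamma-\frac12>\frac18$ and $h/K\ge n^{-1/20}$. So ratio $\Gamma-\eps$ forces $h\le8\eps K<K$. Hence $h=\lfloor\frac1{10}\log n\rfloor$ and $K=\Omega((\log n)/\eps)$.
\end{proof}

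\subsection{Degree Constraints}

We first show that a nearly optimal algorithm can be steered close to any interior state.

\begin{lem}\label{lem:reach}
Fix intervals $J_1,\dots,J_d\subset(0,1)$, closed and of positive length. There is $c>0$ such that the following holds for all small enough $\tau$. Consider a $(\Gamma-\tau)$-competitive fractional algorithm on $d$ consecutive blocks of $m\ge\tau^{-3}$ offline nodes, and let $n=dm$.
\begin{enumerate}
\item[(a)] However the adversary plays, $L\le n/e+4\tau n$ at all times.
\item[(b)] The adversary can reach a state with $L\ge n/e-2\tau n$ in which, for each $j$, block $j$ has at least $cm$ active nodes with residual in $J_j$.
\end{enumerate}
\end{lem}
\begin{proof}
To \emph{sweep} a set of nodes down to $b$, repeat the following while possible: present $1/\tau$ of its active nodes that share a bucket and have residual above $b$, and retire the one that received the least. The retired node received at most $\tau$, so \eqref{eq:step} applies. In the end, at most $\tau^{-2}$ active nodes of the set have residual above $b$.

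For (a), continue the play by sweeping all nodes down to $-1$. This lowers $L$ by at most $2\tau n$. Afterwards $\OPT\ge(1-\tau)n$, so the algorithm's value is at least $(\Gamma-2\tau)n$, and hence $L\le n/e+2\tau n$.

For (b), sweep each block $j$ down to $\max J_j$. The bound on $L$ follows from \eqref{eq:step}. Fix a block, with interval $[a,b]$. Suppose that its sweep takes $R$ steps, assigns total mass $\mu$, and leaves $Y$ active nodes with residual below $a$. Each of these $Y$ nodes received more than $b-a$ in a single step. Summing \eqref{eq:step} over all sweeps and using (a),
\[
(R-\mu)\,\phi'(b)+Y(b-a)^2/(2e)\le6\tau n.
\]
Both terms are nonnegative, so $R-\mu$ and $Y$ are $O(\tau m)$, with constants depending only on $d$ and the intervals. Retired nodes have residual at least $b-\tau$, so $\mu\le m-R(b-\tau)$. Therefore $R\le m/(1+b)+O(\tau m)$. The number of active nodes with residual in $[a,b]$ is at least $m-R-Y-\tau^{-2}$, which is at least $bm/3$ for small $\tau$.
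\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Suppose that algorithms obeying $\calC$ have ratios arbitrarily close to $\Gamma$. Intersecting with a closed set, we may assume that all steps in $\calC$ satisfy the fractional matching constraints. Define the \emph{deficit} of a step as
\[
\phi'\big(\max_iq_i'\big)-\sum_i\big(\phi(q_i)-\phi(q_i')\big),
\]
and call the step \emph{good} if its deficit is at most zero.

\medskip\noindent\textbf{Step 1: $\calC_d$ contains a good step from every $\vec q\in(0,1)^d$.}
Suppose that this fails for $\vec q$. The deficit is continuous and $\calC_d$ is compact. So for some $\gamma>0$, every step in $\calC_d$ that starts in $\prod_jJ_j$ has deficit at least $\gamma$, where $J_j:=[q_j-\gamma,q_j+\gamma]\subset(0,1)$. Apply Lemma~\ref{lem:reach}(b) to a $(\Gamma-\tau)$-competitive algorithm obeying $\calC$. Then present $\lceil cm\rceil$ disjoint $d$-tuples of active nodes, with the $j$-th node taken from block $j$ and having residual in $J_j$. Each time, retire the node of largest new residual. By \eqref{eq:change}, we reach $L\ge n/e-2\tau n+\gamma cn/d$. For small $\tau$, this contradicts Lemma~\ref{lem:reach}(a).

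\medskip\noindent\textbf{Step 2: Repeated good steps cannot be rounded.}
Let $d$ be a large multiple of $10$. By Lemma~\ref{lem:reach}(b) with one block, there are an algorithm $\calA$ obeying $\calC$ and an input $\sigma$ after which some $40d$ nodes have residual in $[\frac1{20},\frac1{10}]$. Let $\calA'$ follow $\calA$ as long as the input is a prefix of $\sigma$. Afterwards, it takes a good step of $\calC$ if all neighbors have residual in $(0,1)$, and is idle otherwise. Then $\calA'$ obeys $\calC$, so it has a lossless rounding.

Let $X$ be the number of these $40d$ nodes that the rounding leaves free after $\sigma$. Then $\E[X]\ge2d$. By Jensen's inequality, a uniformly random $d$-subset of these nodes is entirely free with probability at least $\E\big[((X-d)^+/(40d))^d\big]\ge40^{-d}$. Fix a subset $I$ attaining this bound. Extend $\sigma$ by $9d/10$ arrivals, each adjacent to the nodes of $I$ that still have positive residual. These arrivals cannot match $d$ nodes, so by losslessness the final residuals satisfy
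\begin{equation}\label{eq:tail}
\sum_{i\in I}q_i\ge40^{-d}.
\end{equation}

Now track $z:=\big(2d\sum_{i\in I}\phi(q_i)\big)^{1/2}$ over these arrivals. On $[0,1]$ we have $q^2/3\le\phi(q)\le q^2/2$ and $\phi'(q)\ge q/2$. Thus $z\le d\max_iq_i$, and by Cauchy--Schwarz, $\sum_{i\in I}q_i\le2z$. In particular, $z\le d/10$ after $\sigma$. A good step takes $z$ to a value $z'$ with
\[
z^2-(z')^2\ge2d\,\phi'\big(\max_iq_i'\big)\ge d\max_iq_i'\ge z'.
\]
Hence $z'\le\min\{z,z^2\}$, and $z'\le z-1/4$ whenever $z'\ge1/2$. So $z\le1/2$ after $2d/5$ arrivals, and $z\le2^{-2^{d/2}}$ after another $d/2$. For large $d$, this contradicts \eqref{eq:tail}.
\end{proof}

\section{Conclusion and Open Questions}

Efficient lossless rounding can approach the optimal ratio with few choices and few random bits, although constraints on the current fractional degrees cannot certify this. Three questions remain. What is the right coefficient of $\log(1/\eps)$ in Theorem~\ref{thm:bits}? Can the bound $\log\log n+O(\log(1/\eps))$ be attained in polynomial time? What is the best ratio that degree constraints can certify?

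\end{document}
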